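\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,esint,dsfont}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\bL{{\mathbb L}}
\def\1{{\mathds 1}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cW{{\mathcal W}}
\def\per{{\rm per}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dist}{dist}

\title{Twist-angle expansions and sharp Weyl laws for all-electron Hamiltonians of twisted bilayer graphene}
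\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canc\`es and Meng proved that the density of states of an atomic-scale Hamiltonian for twisted bilayer graphene has an asymptotic expansion at twist angle $\theta=0$, when both the potential and the test function are smooth. We prove the expansion for potentials with Coulomb singularities, at every commensurate angle and at almost every other angle. We then replace smooth test functions by sharp spectral cutoffs. As $\theta$ tends to a commensurate angle $\theta_0$, such as $0$, the integrated density of states converges at the rate $|\theta-\theta_0|$, with no hypothesis on the Bloch bands. This holds locally in $L^1$ on the negative energy axis, and locally uniformly outside a closed set of Hausdorff dimension zero. In our class of potentials the rate is optimal and the exceptional set cannot be removed. The main tool is a Weyl law with remainder $O(h)$ for Lipschitz functions of semiclassical systems with arbitrary eigenvalue crossings.
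\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In twisted bilayer graphene (TBG), two parallel honeycomb sheets of carbon atoms make a relative angle $\theta$. The structure is periodic for a countable dense set of angles, called commensurate, and quasiperiodic otherwise. It is often described by moir\'e-scale models such as that of Bistritzer and MacDonald \cite{BM}. Here we work with an atomic-scale Schr\"odinger operator on $L^2(\R^3)$, whose potential is the sum of two rotated monolayer Kohn--Sham potentials and an interlayer correction \cite{CGG}.

The density of states (DoS) of incommensurate bilayers was constructed in \cite{MLO} for tight-binding models and in \cite{WCZZM} for continuum models. Canc\`es and Meng \cite{CM} studied its dependence on $\theta$. Their main theorem states that the trace per unit area of $f(H_{d,\theta})$, where $H_{d,\theta}$ is the atomic-scale Hamiltonian, has a complete expansion in even powers of $\sin(\theta/2)$ for every $f\in C^\infty_c((-\infty,0))$. The expansion was tested numerically on a one-dimensional model in \cite{CMMPQ}, where it was found to miss oscillations of the DoS near critical values of the bands. Approximate eigenfunctions related to these oscillations were constructed in \cite{Me}, also for smooth potentials.

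The theorem of \cite{CM} has three limitations. The potential must be smooth, which excludes the nuclear singularities of all-electron models. The angle must tend to zero. Finally, $f$ must be smooth and fixed, so the theorem gives no rate for the integrated density of states (IDS), which counts the states below a given Fermi level.

The last point is the hardest, because Bloch bands cross. Weyl laws with sharp remainder are known for semiclassical systems at energies where the symbol is microhyperbolic \cite{Iv,DS,ADF}; see \cite{DZ} for related results on slowly perturbed periodic operators. Such hypotheses fail at Van Hove energies, and they are hard to check for a potential that is only known numerically. We know of no earlier remainder estimate for the IDS of the model of \cite{CM}.

\medskip

This article removes the three limitations. Theorem~\ref{th:exp} gives the complete expansion for singular potentials, at all commensurate and almost all other angles. Theorem~\ref{th:ids} gives a first-order remainder for the IDS at all commensurate angles. It rests on two facts about an arbitrary smooth Hermitian matrix symbol. The Weyl law holds with remainder $O(h)$ for Lipschitz test functions (Theorem~\ref{th:sys}), and microhyperbolicity is automatic outside a set of energies of dimension zero (Lemma~\ref{lem:sard}).

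Several of our tools are borrowed. Freezing moving singularities by a change of variables is Hunziker's method \cite{Hu}. The doubling of variables in Section~\ref{sec:ids} comes from \cite{Bu,GMS}. Lemma~\ref{lem:hs} is a basic fact on double operator integrals \cite{BS}. The complex translation in Lemma~\ref{lem:mono} is adapted from \cite{DS,ADF}, and the use of a variable scale follows Ivrii's multiscale analysis \cite{Iv}. For analytic families, Lemma~\ref{lem:sard} is close to the discreteness of thresholds proved in \cite{GN}.

\medskip

Section~\ref{sec:models} introduces the model and Section~\ref{sec:main} states the results. Section~\ref{sec:symbol} deals with the Bloch fibers of the untwisted bilayer. Section~\ref{sec:weyl} proves the Weyl law for systems and can be read on its own. Sections~\ref{sec:exp} and~\ref{sec:ids} prove the two theorems on TBG, and Section~\ref{sec:opt} contains the examples.

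\section{Mathematical models}\label{sec:models}

\subsection{Twisted bilayer Hamiltonians}

Points of $\R^3$ are written $(x,z)\in\R^2\times\R$, and $D=-i\nabla$. Let $\cR_\theta$ be the planar rotation of angle $\theta$. Let $\bL\subset\R^2$ be a triangular lattice, that is, a lattice invariant under $\cR_{\pi/3}$, and let $\bL^*=\{G: G\cdot\bL\subset2\pi\Z\}$. Their Wigner--Seitz cells are $\Omega$ and $\Omega^*$. We set
\[
\ell(\theta):=\inf\{|G| : 0\ne G\in\bL^*\cap\cR_\theta\bL^*\}\in(0,+\infty],
\]
and call $\theta$ \emph{commensurate} if $\ell(\theta)<\infty$. In that case $\bL^*\cap\cR_\theta\bL^*$ and $\bL\cap\cR_{-\theta}\bL$ are nonzero and $\cR_{\pi/3}$-invariant, so they are triangular lattices.

\begin{assumption}[Layer potentials]\label{ass}
The real potentials $V_\pm\in L^2_{\rm loc}(\R^3)$ are $\bL$-periodic in $x$, and:
\begin{enumerate}
\item they are bounded for large $|z|$, with $\liminf_{|z|\to\infty}\inf_xV_\pm(x,z)\ge0$;
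\item there is $z_0>0$ such that, for all $\alpha\in\N^2$, $\partial_x^\alpha V_+$ is bounded on $\{z<z_0\}$ and $\partial_x^\alpha V_-$ is bounded on $\{z>-z_0\}$.
\end{enumerate}
\end{assumption}

This assumption is in force throughout. For a twist angle $\theta$ and a stacking vector $b\in\R^2/\bL$, let
\begin{equation}\label{eq:H}
H_{\theta,b}:=-\tfrac12\Delta+V_-(x,z)+V_+(\cR_\theta x+b,z).
\end{equation}
Up to a rotation of the frame, the operator $H_{d,\theta}$ of \cite{CM} is $H_{\theta,0}$ with
\begin{equation}\label{eq:CM}
V_\pm(x,z)=V_{\rm MG}(x,z\mp d/2)+\tfrac12V_{{\rm int},d}(z).
\end{equation}
There, the monolayer potential $V_{\rm MG}$ has the symmetries of graphene, and $V_{\rm MG}$ and $V_{{\rm int},d}$ are smooth and decay in $z$ with all their derivatives. Assumption~\ref{ass}, with $z_0=d/4$, allows $V_{\rm MG}$ to have any square-integrable singularities in $\{|z|\le d/4\}$. In particular, it allows Coulomb singularities at the nuclei.

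The potentials are uniformly locally $L^2$, hence infinitesimally $\Delta$-bounded \cite[Theorem XIII.96]{RS}, uniformly in $(\theta,b)$. Thus $H_{\theta,b}$ is self-adjoint on $H^2(\R^3)$, and $H_{\theta,b}\ge E_{\min}$ for a constant $E_{\min}<0$. With $(T_Ru)(x,z)=u(x+R,z)$, we have
\begin{equation}\label{eq:cov}
T_RH_{\theta,b}T_R^{-1}=H_{\theta,b+MR}\quad(R\in\bL),\qquad M:=\cR_\theta-1 .
\end{equation}
The matrix $M$ is a rotation multiplied by $\epsilon:=2|\sin(\theta/2)|$.

\subsection{Density of states}

For $f\in C_c^\infty((-\infty,0))$, the trace per unit area of $f(H_{\theta,b})$ is
\begin{equation}\label{eq:dos}
\nu_{\theta,b}(f):=\lim_{N\to\infty}\frac1{|NB|}\Tr\big(\1_{NB\times\R}\,f(H_{\theta,b})\,\1_{NB\times\R}\big),
\end{equation}
where $B\subset\R^2$ is a bounded convex neighborhood of $0$. Section~\ref{sec:exp} shows that the limit exists. It does not depend on $B$, and is unchanged if the cutoff is smoothed near its boundary as in \cite{CM}. It defines a positive Radon measure on $(-\infty,0)$. The IDS and the stacking averages are
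\[
N_{\theta,b}(E):=\nu_{\theta,b}((-\infty,E]),\qquad \bar\nu_\theta:=\fint_\Omega\nu_{\theta,b}\,db,\qquad \bar N_\theta(E):=\bar\nu_\theta((-\infty,E]).
\]
At positive energies, vacuum states can make \eqref{eq:dos} infinite. We therefore also consider, for all $f\in C_c^\infty(\R)$, the DoS $\nu^Z_{\theta,b}(f)$ in a slab, defined with $NB\times[-Z,Z]$ in place of $NB\times\R$.

Let $L^2_\per=L^2((\R^2/\bL)\times\R)$, and let $H^2_\per$ be the corresponding Sobolev space. The Bloch fibers of the untwisted operator $H_{0,X}$ are
\[
h(Y):=\tfrac12(D_x+k)^2+\tfrac12D_z^2+V_-(x,z)+V_+(x+X,z),\qquad Y=(k,X)\in\R^4,
\]
with domain $H^2_\per$. Their spectrum is $\bL^*\times\bL$-periodic in $Y$. It is discrete below $0$, because the part of the potential in $\{|z|\le Z\}$ is relatively compact and the negative part of the rest tends to zero as $Z\to\infty$. We write $\lambda_1(Y)\le\lambda_2(Y)\le\cdots$ for the negative eigenvalues. By Bloch theory,
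\begin{equation}\label{eq:bloch}
\bar\nu_0(f)=\frac1{c_0}\int_{\Omega^*\times\Omega}\sum_jf(\lambda_j(Y))\,dY,\qquad c_0:=(2\pi)^2|\Omega| .
\end{equation}

\section{Main results}\label{sec:main}

We begin with smooth test functions.

\begin{theorem}\label{th:exp}
Let $f\in C_c^\infty((-\infty,0))$ and $n\ge1$.
\begin{enumerate}
\item The function $\theta\mapsto\bar\nu_\theta(f)$ is $C^\infty$ on $\R$, and $|\nu_{\theta,b}(f)-\bar\nu_\theta(f)|\le C_{n,f}\,\ell(\theta)^{-n}$ for all $\theta,b$.
\item For every commensurate $\theta_0$, and for almost every $\theta_0\in\R$,
\begin{equation}\label{eq:exp}
\nu_{\theta,b}(f)=\sum_{j=0}^{n-1}\frac{(\theta-\theta_0)^j}{j!}\,\partial_\theta^j\bar\nu_\theta(f)\big|_{\theta=\theta_0}+O(|\theta-\theta_0|^n)
\end{equation}
as $\theta\to\theta_0$ with $\theta\ne\theta_0$, uniformly in $b$.
\item If a linear reflection of the $x$-plane preserves $\bL$, $V_+$ and $V_-$, then $\bar\nu_{-\theta}=\bar\nu_\theta$.
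\end{enumerate}
The same statements hold for $\nu^Z_{\theta,b}(f)$ and its stacking average, for all $Z>0$ and $f\in C_c^\infty(\R)$.
\end{theorem}

For the smooth potentials \eqref{eq:CM} and $\theta_0=0$, this is the expansion of \cite{CM}. By uniqueness of asymptotic series, the coefficients are then given by the formulae found there.

For sharp cutoffs we need a notion of Van Hove energy that makes sense at band crossings.

\begin{definition}[Regular energies]
An energy $E<0$ is \emph{regular} if, for every $Y\in\R^4$, there is $v\in\R^4$ such that
$\frac{d}{dt}\lambda_j(Y+tv)|_{t=0^+}>0$ for all $j$ with $\lambda_j(Y)=E$. The set of the other negative energies is denoted by $\Sigma_0$. For commensurate $\theta_0$, we define $\Sigma_{\theta_0}$ in the same way, after replacing $V_+$ by $V_+(\cR_{\theta_0}x,z)$ and $\bL$ by $\bL\cap\cR_{-\theta_0}\bL$.
\end{definition}

\begin{theorem}\label{th:ids}
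Let $\theta_0$ be commensurate. The following estimates hold for all $\theta\ne\theta_0$ and all $b$, with constants independent of $\theta$ and $b$.
\begin{enumerate}
\item For every $E_1<0$,
\begin{equation}\label{eq:L1}
\int_{-\infty}^{E_1}\big|N_{\theta,b}(E)-\bar N_{\theta_0}(E)\big|\,dE\le C|\theta-\theta_0| .
\end{equation}
\item The set $\Sigma_{\theta_0}$ is closed in $(-\infty,0)$ and has Hausdorff dimension zero. For every compact set $K\subset(-\infty,0)\setminus\Sigma_{\theta_0}$,
\begin{equation}\label{eq:pt}
\sup_{E\in K}\big|N_{\theta,b}(E)-\bar N_{\theta_0}(E)\big|\le C|\theta-\theta_0| .
\end{equation}
If the bounds in Assumption~\ref{ass}(2) have the analytic form $C^{|\alpha|+1}\alpha!$, then $\Sigma_{\theta_0}$ is locally finite in $(-\infty,0)$.
\end{enumerate}
\end{theorem}

One might hope for a better rate, or for \eqref{eq:pt} at all energies. Both fail in general.

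\begin{proposition}\label{prop:opt}
\begin{enumerate}
\item There are smooth potentials satisfying Assumption~\ref{ass}, and an energy $E_*<0$, such that for small $\theta\ne0$,
\[
|N_{\theta,b}(E_*)-\bar N_0(E_*)|\ge c|\theta|\log(1/|\theta|),\qquad c>0.
\]
Moreover, for every $E\ne E_*$ close to $E_*$, the quotient $(N_{\theta,b}(E)-\bar N_0(E))/\theta$ has a nonzero limit as $\theta\to0$.
\item There are potentials satisfying all the assumptions of \cite{CM}, a commensurate $\theta_0$ and $E_1<0$, for which the left side of \eqref{eq:L1} is at least $c|\theta-\theta_0|$ near $\theta_0$, with $c>0$.
\end{enumerate}
\end{proposition}

Estimate \eqref{eq:L1} is derived from the next result, in which $a^w$ denotes the semiclassical Weyl quantization of $a$ with parameter $h$.

\begin{theorem}\label{th:sys}
Let $p$ be a smooth Hermitian matrix symbol on $\R^{2m}$, bounded with all its derivatives, and let $a\in C_c^\infty(\R^{2m})$. There is $C$ such that, for all $h\in(0,1]$ and all bounded Lipschitz $f$,
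\[
\Big|(2\pi h)^m\Tr\big(a^wf(p^w)\big)-\int_{\R^{2m}}a\,\tr f(p)\Big|\le Ch\Lip(f).
\]
\end{theorem}

We add three comments.
\begin{enumerate}
\item Estimate \eqref{eq:pt} gives the number of states per unit area in any energy window inside $K$ up to $O(|\theta-\theta_0|)$. It therefore resolves the DoS on every energy scale much larger than $|\theta-\theta_0|$.
\item The results apply to the planar models $-\frac12\Delta+v_-(x)+v_+(\cR_\theta x+b)$ with smooth $\bL$-periodic $v_\pm$, on any bounded energy range. It suffices to add constants so that $v_\pm\ge0$, and to add a deep well $u(z)$ to $v_-$.
\item The potentials in Proposition~\ref{prop:opt}(1) do not satisfy the symmetry and decay assumptions of \cite{CM}, and in part (2) $\theta_0\neq0$. We do not decide whether the bounds of Theorem~\ref{th:ids} can be improved for graphene-symmetric potentials at $\theta_0=0$.
\end{enumerate}

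\section{Analysis of \texorpdfstring{$h(k,X)$}{h(k,X)}}\label{sec:symbol}

\subsection{Local matrix symbols}

The family $h(Y)$ is not smooth in $X$, since the singularities of $V_+$ move. Fix $\phi\in C^\infty(\R;[0,1])$ with $\phi=0$ on $(-\infty,-z_0]$ and $\phi=1$ on $[z_0,\infty)$. The shear $(S_Xu)(x,z):=u(x+\phi(z)X,z)$ is unitary and preserves $H^2_\per$. We have
\begin{align}\label{eq:htilde}
\tilde h(Y):=S_X^{-1}h(Y)S_X={}&\tfrac12(D_x+k)^2+\tfrac12(D_z+\phi'X\cdot D_x)^2\notag\\
&+V_-(x-\phi X,z)+V_+(x+(1-\phi)X,z).
\end{align}
Each potential is now translated only where it is smooth in $x$. Hence $\tilde h\in C^\infty(\R^4;\cB(H^2_\per,L^2_\per))$, with all derivatives $O(\langle Y\rangle^2)$. Under the analytic bounds of Theorem~\ref{th:ids}, $\tilde h$ is real-analytic.

\begin{lemma}\label{lem:frame}
Let $E_2<0$ and $Y_0\in\R^4$. Near $Y_0$ there are smooth families of isometries $U(Y):\C^n\to L^2_\per$ and Hermitian matrices $p(Y)$, with $U$ smooth into $\cB(\C^n,H^2_\per)$, such that $\tilde hU=Up$ and the range of $U$ contains that of $\1_{(-\infty,E_2]}(\tilde h)$.

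If $E_0<E_2$ is regular, we can also arrange that $U=(U^0,U^1)$ and $p=p^0\oplus p^1$, where, for some $v\in\R^4$ and $c>0$,
\begin{equation}\label{eq:split}
\partial_vp^0\ge c,\qquad \dist(E_0,\sigma(p^1))\ge c\qquad\text{near }Y_0 .
\end{equation}
Blocks of size zero are allowed.
\end{lemma}

\begin{proof}
Choose $E'\in(E_2,0)$ outside $\sigma(h(Y_0))$. Near $Y_0$, the Riesz projector $\Pi=\1_{(-\infty,E']}(\tilde h)$ has constant finite rank and is smooth into $\cB(L^2_\per,H^2_\per)$. If $U_0$ is an isometry onto the range of $\Pi(Y_0)$, take $U=\Pi U_0(U_0^*\Pi U_0)^{-1/2}$ and $p=U^*\tilde hU$.

For the second claim, apply this construction separately to the eigenvalues issuing from $E_0$ and to the other eigenvalues below $E'$. Since $p^0(Y_0)=E_0$, the right derivatives of the eigenvalues of $p^0(Y_0+tv)$ at $t=0$ are the eigenvalues of $\partial_vp^0(Y_0)$. Regularity therefore gives $v$ with $\partial_vp^0(Y_0)>0$, and \eqref{eq:split} follows by continuity.
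\end{proof}

\subsection{The set of non-regular energies}

\begin{lemma}\label{lem:sard}
The set $\Sigma_0$ is closed in $(-\infty,0)$ and has Hausdorff dimension zero. It is locally finite if $\tilde h$ is real-analytic.
\end{lemma}

\begin{proof}
By periodicity, only $Y\in\overline{\Omega^*\times\Omega}$ matters. By \eqref{eq:split} and compactness, the regular energies form an open set.

Fix $E_2<0$ and cover $\overline{\Omega^*\times\Omega}$ by finitely many closed balls, each contained in the domain of a symbol $p$ from Lemma~\ref{lem:frame}. Let $E\in\Sigma_0$ with $E<E_2$. By first-order perturbation theory, there is a point $Y$ in one of the balls with the following property. If $\Pi$ is the orthogonal projector onto $\ker(p(Y)-E)\neq\{0\}$, then the linear space $\{\Pi\,\partial_vp(Y)\Pi:v\in\R^4\}$ contains no operator that is positive definite on this kernel. Separating this space from the open cone of positive definite operators, we find $\Gamma=\Pi\Gamma\Pi\ge0$ with $\tr\Gamma=1$ and $\tr(\Gamma\partial_vp(Y))=0$ for all $v$.

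Consider the smooth function
\[
F(Y',\Psi):=\tr\big(\Psi^*p(Y')\Psi\big),\qquad \Psi\in\C^{n\times n},\quad\tr\Psi^*\Psi=1 .
\]
At $(Y,\Gamma^{1/2})$, its derivative in $Y'$ vanishes by the choice of $\Gamma$. Its derivative along the sphere vanishes because $p(Y)\Gamma^{1/2}=E\,\Gamma^{1/2}$. So $E$ is a critical value of $F$.

The critical values of a real $C^\infty$ function on a finite-dimensional manifold have Hausdorff dimension zero \cite[3.4.3]{Fe}. If $\tilde h$ is analytic, so are $p$ and $F$, and the critical points of $F$ in a compact set give finitely many values \cite{SS}.
\end{proof}

\section{Weyl calculus with Lipschitz test functions}\label{sec:weyl}

\subsection{Quantization}

We need a calculus that is stable under all linear changes of variables in phase space. Let $\Theta$ be a real invertible antisymmetric $2m\times2m$ matrix with $|\Theta|\le1$. Here $|\cdot|$ is the Hilbert--Schmidt norm of a matrix. Let $\hat Y$ be an irreducible Schr\"odinger representation of $[\hat Y_j,\hat Y_l]=i\Theta_{jl}$. The Weyl quantization $\Op=\Op_\Theta$ is defined by $\Op(e^{i\xi\cdot Y})=e^{i\xi\cdot\hat Y}$, and we write $\Op(a)\Op(b)=\Op(a\#b)$. We normalize the trace and the Schatten norms by
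\[
\tau=\tau_\Theta:=(2\pi)^m|\det\Theta|^{1/2}\Tr,\qquad \|A\|_j:=\tau(|A|^j)^{1/j}\quad(j=1,2).
\]
If $L$ is invertible and $\tilde a(Y)=a(Y_0+LY)$, using the representation $L^{-1}(\hat Y-Y_0)$ gives
\begin{equation}\label{eq:affine}
\Op_\Theta(a)=\Op_{\tilde\Theta}(\tilde a),\qquad\tau_\Theta=|\det L|\,\tau_{\tilde\Theta},\qquad\tilde\Theta:=L^{-1}\Theta L^{-T}.
\end{equation}

Let $S^j$ be the space of symbols whose derivatives of all orders are $O(\langle Y\rangle^j)$, and let $\cS$ be the Schwartz space. We use the following standard facts. Their constants are uniform in $\Theta$ and on bounded sets of symbols.
\begin{description}
\item[(W1)] For matrix-valued $a\in S^0$, $\|\Op(a)\|\le C$. If $a\ge0$, then $\Op(a)\ge-C|\Theta|$.
\item[(W2)] For matrix-valued $a\in\cS$, $\|\Op(a)\|_1\le C$ and $\tau(\Op(a))=\int\tr a$. Also $\|\Op(a)\|_2^2=\int\tr a^*a$, even if $a$ takes values in the operators from $\C^n$ to a Hilbert space.
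\item[(W3)] For operator-valued $a\in S^j$ and $b\in S^l$, $a\#b-ab=O(|\Theta|)$ in $S^{j+l}$. The same holds in $\cS$ if one factor is in $\cS$.
\end{description}
Indeed, after an orthogonal change of variables, $\Op$ is the usual semiclassical quantization with a Planck constant $h_j\le|\Theta|$ for each degree of freedom, and the proofs in \cite[Chapters 7 and 9]{DS} apply. The lower bound in (W1) follows by comparison with anti-Wick quantization.

We call $p$ \emph{admissible} if it is the sum of a Hermitian matrix symbol in $S^0$ and a real scalar linear form. Then $\Op(p)$ is essentially self-adjoint on Schwartz functions. For $a\in\cS$ and bounded Borel $f$, set
\[
\cE(p,a;f):=\tau\big(\Op(a)f(\Op(p))\big)-\int\tr\big(af(p)\big),\qquad \cE_\Theta(p,a):=\sup_{\Lip(f)\le1}|\cE(p,a;f)| .
\]
Constant functions $f$ contribute zero, so we may assume $f(0)=0$ in the supremum. With $P=\Op(p)$ we then have
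\begin{equation}\label{eq:trivial}
\|\Op(a)f(P)\|_1\le\|\Op(a)(P+i)\|_1\le C,\qquad\text{hence}\qquad\cE_\Theta(p,a)\le C,
\end{equation}
uniformly for $p$ bounded in $S^2$ and $a$ bounded in $\cS$.

\subsection{Approximate intertwiners}

\begin{lemma}\label{lem:hs}
Let $A,B$ be self-adjoint. Let $I,Q$ be Hilbert--Schmidt operators such that $I$ maps a core of $B$ into the domain of $A$, and $AI-IB=Q$ on this core. There are finite positive measures $\pi_I,\pi_Q$ on $\R^2$ with
$\pi_T(F\times F')=\|\1_F(A)T\1_{F'}(B)\|_2^2$ for $T=I,Q$. They satisfy $d\pi_Q=(\lambda-\lambda')^2d\pi_I$. For bounded Lipschitz $f$,
\[
\|f(A)I-If(B)\|_2\le\Lip(f)\|Q\|_2 .
\]
\end{lemma}

\begin{proof}
On the Hilbert space of Hilbert--Schmidt operators, $T\mapsto\1_F(A)T$ and $T\mapsto T\1_{F'}(B)$ are commuting spectral measures. Let $\pi_T$ be their joint spectral measure in the vector $T$. The identity $AI-IB=Q$ extends to the domain of $B$. After inserting bounded spectral projectors on both sides, it says that $Q$ is the image of $I$ under the function $\lambda-\lambda'$. Likewise, $f(A)I-If(B)$ is the image of $I$ under $f(\lambda)-f(\lambda')$.
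\end{proof}

\begin{lemma}\label{lem:loc}
Let $p,p'$ be admissible, possibly of different sizes, and bounded in $S^2$. Let $u,b$ be rectangular matrix symbols, bounded in $\cS$, with $pu=up'$. Then
\[
|\cE(p,ub;f)-\cE(p',bu;f)|\le C|\Theta|\Lip(f).
\]
\end{lemma}

\begin{proof}
Assume $f(0)=0$ and $\Lip(f)\le1$. The two integrals agree, since $f(p)u=uf(p')$. Put $P=\Op(p)$, $P'=\Op(p')$ and $I=\Op(u)$. By (W3), \eqref{eq:trivial} and cyclicity, the two traces differ by $\tau(\Op(b)(f(P)I-If(P')))+O(|\Theta|)$. By (W2) and (W3), $\|PI-IP'\|_2\le C|\Theta|$. We conclude by Lemma~\ref{lem:hs} and the Cauchy--Schwarz inequality.
\end{proof}

Taking for $u$ a scalar cutoff equal to $1$ on $\Supp a$, and $b=a$, we see that $p$ can be modified at a fixed distance from $\Supp a$ at the cost $C|\Theta|\Lip(f)$. We call this property \emph{locality}.

\subsection{Monotone symbols}

An admissible symbol $p$ is \emph{monotone} if $\partial_vp\ge c>0$ on $\R^{2m}$ for some unit vector $v$. A Hermitian symbol satisfying this inequality near $0$ agrees on a smaller neighborhood with a monotone one. To see this, take $v=e_1$ and set
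\begin{equation}\label{eq:extend}
\check p(Y):=p(\omega(Y_1),\dots,\omega(Y_{2m}))+Y_1-\omega(Y_1).
\end{equation}
Here $\omega$ is smooth, $\omega(t)=t$ near $0$, $0\le\omega'\le1$, and $\omega'$ has small support. Then $\partial_1\check p\ge c\,\omega'+1-\omega'\ge\min(c,1)$.

\begin{lemma}\label{lem:mono}
Let $p$ be monotone and let $a\in\cS$ be matrix-valued. For small $|\Theta|$, the complex measures $f\mapsto\tau(\Op(a)f(\Op(p)))$ and $f\mapsto\int\tr(af(p))$ have densities $\rho_\Theta$ and $\rho_0$ with
\[
\|\rho_0\|_{L^\infty}\le C,\qquad\|\rho_\Theta-\rho_0\|_{L^\infty}\le C|\Theta| .
\]
This is uniform when $c$ is fixed, $p(0)$ is bounded, $dp$ is bounded in $S^0$ and $a$ is bounded in $\cS$.
\end{lemma}

\begin{proof}
We estimate the Fourier transforms at $t\ge0$. For $t\le0$, reverse the sign of $s$ below. Fix a large integer $N$. For a symbol $b$ and small $s\ge0$, let $b_s=\sum_{j\le N}(is\partial_v)^jb/j!$. Then
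\[
\partial_sb_s=i\partial_vb_s+s^Nb^\flat,\qquad b^\flat:=-(i\partial_v)^{N+1}b/N! .
\]
The operator $P_s=\Op(p_s)$ is a bounded perturbation of $\Op(p)$. By (W1), $\operatorname{Im}P_s\ge cs/2$ and $\operatorname{Im}p_s\ge cs/2$ for $s\le s_0$, if $s_0$ and $|\Theta|$ are small. Hence $e^{itP_s}$ and $e^{itp_s(Y)}$ have operator norm at most $e^{-cst/2}$. Set
\[
G_\Theta(s)=\tau\big(e^{itP_s}\Op(a_s)\big),\qquad G_0(s)=\int\tr\big(e^{itp_s}a_s\big).
\]
Both are unchanged when $p_s$ and $a_s$ are translated by the same real multiple of $v$, since such translations are implemented by unitaries. So the terms $i\partial_v$ cancel in the $s$-derivative, and Duhamel's formula gives
\[
G_\Theta'(s)=s^N\Big[\tau\big(e^{itP_s}\Op(a^\flat)\big)+i\int_0^t\tau\big(e^{i(t-t')P_s}\Op(p^\flat)e^{it'P_s}\Op(a_s)\big)\,dt'\Big].
\]
The same formula holds for $G_0'$, with symbols in place of operators.

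Below, $J$ denotes exponents that depend only on $m$, and not on $N$. Duhamel's formula shows that $|\partial^\alpha_Ye^{itp_s}|\le C_\alpha\langle t\rangle^{|\alpha|}e^{-cst/2}$. For $b\in\cS$ and $b(t)=e^{itp_s}b$, we have
\[
(\partial_t-iP_s)\Op(b(t))=i\Op\big(p_sb(t)-p_s\#b(t)\big).
\]
Integrating and using (W2) and (W3), we obtain
\[
\|e^{itP_s}\Op(b)-\Op(e^{itp_s}b)\|_1\le C_b|\Theta|\langle t\rangle^Je^{-cst/2},
\]
where $C_b$ is controlled by a Schwartz seminorm of $b$ whose order depends only on $m$. We apply this once to $G_\Theta$ and to the first term of $G_\Theta'$. We apply it twice, with (W3) in between, to the second term. This yields
\[
|G_\Theta(s)-G_0(s)|\le C|\Theta|\langle t\rangle^Je^{-cst/2},\qquad|G'_\Theta(s)-G'_0(s)|\le C|\Theta|\langle t\rangle^Js^N .
\]
Integrate from $0$ to $s=s_0\langle t\rangle^{-1/2}$ and take $N\ge2J+4$. Then $|G_\Theta(0)-G_0(0)|\le C|\Theta|\langle t\rangle^{-2}$. In the same way, $|G_0(0)|\le C\langle t\rangle^{-2}$. Fourier inversion concludes the proof.
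\end{proof}

\subsection{An integrability lemma}

\begin{lemma}\label{lem:int}
Let $q$ range over a bounded subset of $S^0$, with values in a Euclidean space. Let $s_1\ge s_2$ be the two largest singular values of $dq$. For every ball $B$,
\[
\int_{B\cap\{q\ne0\}}\Big(\frac{s_1}{|q|^{1/2}}+\frac{s_1s_2}{|q|}\Big)\,dY\le C .
\]
\end{lemma}

\begin{proof}
Let $w$ be a real $C^2$ function on an interval $\Lambda$, with $|w'|,|w''|,|\Lambda|\le K$. We first claim that
\begin{equation}\label{eq:1d}
\int_{\{w'\ne0\}}|w'|\,|w|^{-1/2}\le C_K .
\end{equation}
By a change of variables, a component $\Lambda'$ of $\{w'\ne0\}$ contributes at most $C|w(\Lambda')|^{1/2}$. If $\Lambda'=\Lambda$, this is at most $CK$. Otherwise $w'$ vanishes at an endpoint of $\Lambda'$, so $|w(\Lambda')|\le K|\Lambda'|^2$, and we sum over the components. Applying \eqref{eq:1d} to the components of $q$ on coordinate lines bounds the first term of the lemma.

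The product $s_1s_2$ is at most the sum of the absolute values of the $2\times2$ minors of $dq$. By Fubini's theorem, it suffices to bound the integral of $|\det du|/|u|$ over a disc, for $u:\R^2\to\R^2$ bounded in $C^2$. Let $\rho=|du(y_0)|>0$. We show that the mean of this function over the disc of center $y_0$ and radius $c\rho$ is at most $C$, with uniform $c$ and $C$. Vitali's covering lemma then gives the result.

The integrand and the bounds on second derivatives are invariant under $u\mapsto\rho^{-2}u(y_0+\rho\,\cdot)$. So we may assume $y_0=0$, $\rho=1$ and, after relabeling, $|\partial_1u_1(0)|\ge1/2$. Then $(t_1,t_2)=(u_1(y),y_2)$ are $C^2$ coordinates with uniformly bounded derivatives and inverse derivatives. They map a neighborhood of a disc of fixed radius $c$ onto a square of bounded side. Writing $u_2=w(t_1,t_2)$, the integral over the disc is at most
\[
C\iint_{\{\partial_{t_2}w\neq0\}}\frac{|\partial_{t_2}w|}{|t_1|^{1/2}|w|^{1/2}}\,dt_2\,dt_1,
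\]
which is bounded by \eqref{eq:1d}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sys}}

Theorem~\ref{th:sys} follows from the next proposition for small $h$, and from the trivial bound \eqref{eq:trivial} otherwise.

\begin{proposition}\label{prop:lip}
Let $p$ range over a bounded set of Hermitian $n\times n$ symbols in $S^0$, and $a$ over a bounded set of scalar symbols in $S^0$ supported in a fixed ball. Then $\cE_\Theta(p,a)\le C|\Theta|$ for all $|\Theta|\le1$.
\end{proposition}

\begin{proof}
We use induction on $n$. We cover phase space by ellipsoids on which, after rescaling, $p$ splits into smaller blocks, or $p$ is monotone, or the Planck constant may be of order one. The first case does not occur for $n=1$, so the same argument starts the induction.

\medskip\noindent
{\bf Step 1: the scale.} Write $p=p_0+q$, with $p_0$ scalar and $q$ traceless. Let $\sigma_1\ge\sigma_2$ be the two largest singular values of $dp(Y)$, viewed as a map from $\R^{2m}$ to the Hermitian matrices. Define
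\[
\gamma(Y):=\max_{|v|\le1}\big(\partial_vp_0(Y)-2|\partial_vq(Y)|\big),\qquad
\hbar(Y,r):=|\Theta|\,\frac{(\sigma_1(Y)+\sqrt r)(\sigma_2(Y)+\sqrt r)}{r^2},
\]
\[
F(Y,r):=\max\big\{|q(Y)|/r,\ \gamma(Y)^2/r,\ \hbar(Y,r)\big\}.
\]
We have $F(Y,tr)\le F(Y,r)/t$ for $t\ge1$. Hence $F(Y,r)=1$ has a unique solution $r=r(Y)$, and $|\Theta|\le r\le C$. Put $\hbar(Y)=\hbar(Y,r(Y))\le1$, and introduce the metric
\[
g_Y(v):=\frac{|\partial_vp(Y)|^2}{r(Y)^2}+\frac{|v|^2}{r(Y)} .
\]
Suppose $g_Y(Y'-Y)\le\delta^2\le1$, and let $r=r(Y)$. Taylor's formula gives
\[
|q(Y')-q(Y)|\le C\delta r,\qquad|dp(Y')-dp(Y)|\le C\delta\sqrt r .
\]
So $\gamma,\sigma_1,\sigma_2$ change by at most $C\delta\sqrt r$, and $|F(Y',r)-1|\le C\delta$. For small $\delta$ it follows that $r(Y')/r\in[1/2,2]$. Then $\hbar(Y')$ and $g_{Y'}$ are uniformly comparable to $\hbar(Y)$ and $g_Y$.

Thus $g$ is slowly varying, with uniform constants. By \cite[Lemma 18.4.4]{Ho}, for each small $\delta$ there is a covering by ellipsoids $B_j=\{g_{Y_j}(Y-Y_j)<\delta^2\}$ with bounded overlap. There is also a subordinate partition of unity $(\varphi_j)$ whose derivatives are uniformly bounded in the metrics $g_{Y_j}$.

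\medskip\noindent
{\bf Step 2: rescaling.} Fix $j$ and write $r=r(Y_j)$. Let $L_j>0$ be the symmetric matrix with $g_{Y_j}(L_jv)=|v|^2$, and set
\[
\tilde p(Y):=r^{-1}\big(p(Y_j+L_jY)-p_0(Y_j)\big),\qquad\tilde a(Y):=(a\varphi_j)(Y_j+L_jY).
\]
Then $\tilde p(0)$ and $d\tilde p(0)$ are uniformly bounded. Since $\|L_j\|\le\sqrt r\le C$, the derivatives of $\tilde p$ of each order at least two are uniformly bounded on $\R^{2m}$. So $\tilde p$ is bounded in $S^2$, while $\tilde a$ is bounded in $S^0$ and supported in $\{|Y|\le\delta\}$.

The two largest eigenvalues of $L_j^{-1}$ are at most $(\sigma_1+\sqrt r)/r$ and $(\sigma_2+\sqrt r)/r$. The diagonal of $\Theta$ vanishes in an orthonormal eigenbasis of $L_j$. Therefore $\tilde\Theta=L_j^{-1}\Theta L_j^{-1}$ satisfies $|\tilde\Theta|\le\hbar(Y_j)\le1$. By \eqref{eq:affine},
\[
\cE_\Theta(p,a\varphi_j)=r\,\det L_j\ \cE_{\tilde\Theta}(\tilde p,\tilde a).
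\]

\medskip\noindent
{\bf Step 3: the local estimate.} We claim that, if $\delta$ is small enough in terms of the bounds on $p$,
\begin{equation}\label{eq:box}
\cE_{\tilde\Theta}(\tilde p,\tilde a)\le C\hbar(Y_j).
\end{equation}
By \eqref{eq:trivial}, we may assume that $\hbar(Y_j)$ is small. Then $|q(Y_j)|=r$ or $\gamma(Y_j)^2=r$.

Suppose that $|q(Y_j)|=r$. Then $\tilde p(0)$ is traceless with norm one, so two of its consecutive eigenvalues differ by at least some $c_n>0$. On $\{|Y|\le3\delta\}$, Riesz projectors give a unitary matrix $(U_1,U_2)$, with uniformly bounded derivatives, that splits $\tilde p$ into two blocks of size less than $n$. Let $p_1,p_2$ be symbols, bounded in $S^0$, that agree with these blocks on $\{|Y|\le2\delta\}$. Let $\chi$ be a cutoff supported in that ball and equal to $1$ on $\{|Y|\le\delta\}$. Lemma~\ref{lem:loc} with $u=\chi U_l$ and $b=\tilde aU_l^*$ gives
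\[
\cE_{\tilde\Theta}(\tilde p,\tilde a)\le\cE_{\tilde\Theta}(p_1,\tilde a)+\cE_{\tilde\Theta}(p_2,\tilde a)+C|\tilde\Theta| .
\]
The induction hypothesis proves \eqref{eq:box}.

Suppose that $\gamma(Y_j)^2=r$, and let $v$ be a unit vector attaining $\gamma$. Put $\beta=\gamma+|\partial_vq|$, evaluated at $Y_j$. Then $\partial_vp(Y_j)\ge\beta$ and $|\partial_vp(Y_j)|\le C\beta$. Since $r^{-1/2}=\gamma/r$, we get $g_{Y_j}(v)^{1/2}\le C\beta/r$. The derivative of $\tilde p$ at $0$ in the direction $L_j^{-1}v/|L_j^{-1}v|$ is therefore at least $1/C$. By \eqref{eq:extend}, $\tilde p$ agrees on $\{|Y|\le2\delta\}$ with a monotone symbol $\check p$, with uniform bounds.

It also agrees there with a Hermitian symbol $p'$ bounded in $S^0$. The spectra of $p'(Y)$ and $\Op(p')$ lie in a fixed interval $[-K,K]$. So in the supremum defining $\cE_{\tilde\Theta}(p',\tilde a)$ we may assume that $f(0)=0$ and $\Supp f\subset[-2K,2K]$. For such $f$, Lemma~\ref{lem:mono} gives $|\cE(\check p,\tilde a;f)|\le C|\tilde\Theta|$. Locality, applied from $\check p$ to $p'$ and then from $p'$ to $\tilde p$, proves \eqref{eq:box}.

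\medskip\noindent
{\bf Step 4: summation.} The volume of $B_j$ is a fixed multiple of $\det L_j$. By Steps 1--3, for some fixed ball $B$,
\[
\cE_\Theta(p,a)\le C\int_Br\hbar\,dY=C|\Theta|\int_B\frac{(\sigma_1+\sqrt r)(\sigma_2+\sqrt r)}r\,dY .
\]
By the definition of $\gamma$, $|\partial_vp|\le C(|\partial_vq|+\gamma|v|)$ for all $v$. The min-max principle and $\gamma\le\sqrt r$ give $\sigma_l\le C(s_l+\sqrt r)$, where $s_l$ are the singular values of $dq$. The integrand is thus at most $C(1+s_1/\sqrt r+s_1s_2/r)$. Finally, $r\ge|q|$, and $dq=0$ almost everywhere on $\{q=0\}$. Lemma~\ref{lem:int} bounds the integral.
\end{proof}

\section{Proof of Theorem~\ref{th:exp}}\label{sec:exp}

We treat the two versions of the DoS together. For $\nu_{\theta,b}$, put $g=1$ and $E_\infty=0$. For $\nu^Z_{\theta,b}$, put $g=\1_{[-Z,Z]}$ and fix $E_\infty>\max\Supp f$. Choose a real $w_0\in C_c^\infty(\R^2)$ with $\sum_{R\in\bL}w_0(x-R)^2=1$, and let $w=w_0(x)g(z)$. We will show that
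\[
\Lambda(s):=\Tr\big(wf(H_s)w\big),\qquad s=(\theta,b)\in(\R/2\pi\Z)\times(\R^2/\bL),
\]
is a well-defined smooth function.

\subsection{Truncation}

Let $V_s$ be the potential of $H_s$. Let $\chi\in C_c^\infty(\R^3;[0,1])$ equal $1$ on the unit ball and vanish outside the ball of radius $2$. With $\chi_L=\chi(\cdot/L)$, set
\[
H_s^L:=-\tfrac12\Delta+\chi_LV_s+(1-\chi_L)E_\infty,\qquad H_s^\infty:=H_s,\qquad\Lambda^L(s):=\Tr\big(wf(H_s^L)w\big).
\]
By the Cwikel--Lieb--Rozenblum inequality \cite[Theorem XIII.12]{RS},
\begin{equation}\label{eq:rank}
\operatorname{rank}f(H_s^L)\le C\int|\chi_L(V_s-E_\infty)|^{3/2}\le CL^3 .
\end{equation}
We use the Helffer--Sj\"ostrand formula $f(A)=\pi^{-1}\int_\C\bar\partial\tilde f(\zeta)(A-\zeta)^{-1}d^2\zeta$. Here $\tilde f$ is an extension of $f$, supported near $\Supp f$, with $\bar\partial\tilde f=O(|\operatorname{Im}\zeta|^\infty)$ \cite[Chapter 8]{DS}. We also use the Combes--Thomas bound \cite{CT}: for $F,F'\subset\R^3$, bounded $\zeta$, and $\eta=\min(1,\dist(\zeta,\sigma(A)))$,
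\begin{equation}\label{eq:CT}
\|\1_F(A-\zeta)^{-1}\1_{F'}\|\le C\eta^{-1}e^{-c\eta\dist(F,F')} .
\end{equation}
It is uniform over Schr\"odinger operators $A$ whose potentials are uniformly infinitesimally $\Delta$-bounded.

\begin{lemma}\label{lem:trunc}
For every $n$, and for large $L\le L'\le\infty$, $\|w(f(H_s^L)-f(H_s^{L'}))\|\le C_nL^{-n}$ uniformly in $s$.
\end{lemma}

\begin{proof}
Let $R,R'$ be the two resolvents at $\zeta$. Then $R-R'=R(W_1+W_2)R'$, where we split $(\chi_{L'}-\chi_L)(V_s-E_\infty)$ into a part $W_1$ supported in $\{|x|\ge L/2\}$ and a bounded part $W_2$ supported in $\{|z|\ge L/2\}$. We have $\|W_1R'\|\le C/|\operatorname{Im}\zeta|$, so \eqref{eq:CT} gives
\[
\|wRW_1R'\|\le C_nL^{-n}|\operatorname{Im}\zeta|^{-n-2}.
\]
If $g$ has compact support, the same bound holds for $W_2$, and the lemma follows.

Otherwise $\Supp\tilde f\subset\{\operatorname{Re}\zeta\le-2\delta\}$ for some $\delta>0$. Choose $Z_1$ such that $V_s\ge-\delta$ for $|z|>Z_1$. Let $V_0=\1_{|z|\le Z_1}\chi_LV_s$ and $R_0=(H_s^L-V_0-\zeta)^{-1}$, and define $V_0',R_0'$ likewise. The resolvents $R_0,R_0'$ are holomorphic and uniformly bounded near $\Supp\tilde f$, and
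\[
RW_2R'=(1-RV_0)R_0W_2R_0'(1-V_0'R').
\]
By \eqref{eq:CT}, $\1_{|z|\le Z_1}R_0W_2$ and $W_2R_0'\1_{|z|\le Z_1}$ are $O(e^{-cL})$. Hence
\[
RW_2R'=R_0W_2R_0'+O(e^{-cL}|\operatorname{Im}\zeta|^{-2}).
\]
The first term is holomorphic, so its integral against $\bar\partial\tilde f$ vanishes.
\end{proof}

\subsection{Smoothness of the local trace}

\begin{lemma}\label{lem:der}
The function $\Lambda^L$ is smooth, and $|\partial_s^\alpha\Lambda^L|\le C_\alpha L^{3+|\alpha|}$ for $L\ge1$.
\end{lemma}

\begin{proof}
Fix $s_1=(\theta_1,b_1)$ and write $s=s_1+t/L$, with $t\in\R^3$ small. Define
\[
\kappa_t(x,z):=\Big(x+\phi(z)\,\chi_{2L}(x,0)\big[\cR_{-\theta_1}(\cR_\theta x+b-b_1)-x\big],\ z\Big).
\]
The displacement $\kappa_t-{\rm id}$ vanishes at $t=0$, and all its derivatives in $(t,x,z)$ are bounded uniformly in $L$. So $\kappa_t$ is a diffeomorphism for $|t|\le c$, with $c$ independent of $L$. The operator $\Phi_tu=u\circ\kappa_t$ and its inverse are uniformly bounded on $L^2$ and on $H^2$.

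Let $A_t=\Phi_t^{-1}H_s^L\Phi_t$. On $\{z\ge z_0\}$, the contribution of $V_+$ to the potential of $A_t$ is $V_+(\cR_{\theta_1}x+b_1,z)\,\chi_L\circ\kappa_t^{-1}$. On $\{z\le-z_0\}$, the contribution of $V_-$ does not depend on $t$. Thus $t$-derivatives fall on $V_\pm$ only through the variable $x$, and only where Assumption~\ref{ass}(2) applies. It follows that $t\mapsto A_t\in\cB(H^2,L^2)$ is smooth, with bounds independent of $L$ and $s_1$.

Also $\|(A_t-\zeta)^{-1}\|_{L^2\to H^2}\le C/|\operatorname{Im}\zeta|$. By the Helffer--Sj\"ostrand formula,
\[
B_t:=\Phi_t^{-1}w^2f(H_s^L)\Phi_t
\]
is smooth in operator norm, with uniform bounds. As observed in \cite{CM}, $\partial_t^\alpha B_t$ is a limit of difference quotients, so its rank is at most $2^{|\alpha|}CL^3$ by \eqref{eq:rank}. The trace norm is at most the rank times the operator norm. Hence $\Tr B_t=\Lambda^L(s_1+t/L)$ is smooth, with $t$-derivatives $O(L^3)$.
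\end{proof}

By Lemma~\ref{lem:trunc} and \eqref{eq:rank}, $w(f(H_s^{2L})-f(H_s^L))w$ is $O(L^{-\infty})$ in trace norm. Summing over $L=2^j$, we find that $wf(H_s)w$ is trace class and that $\Lambda^{2^j}\to\Lambda$. Lemma~\ref{lem:der} and the inequality $\|u\|_{C^l}^2\le C\|u\|_{C^0}\|u\|_{C^{2l}}$ show that $\Lambda^{2L}-\Lambda^L=O(L^{-\infty})$ in every $C^l$. Therefore $\Lambda\in C^\infty$.

\subsection{End of the proof}

By linearity we may take $f\ge0$. By \eqref{eq:cov}, the trace in \eqref{eq:dos} is $\sum_{R\in\bL\cap NB}\Lambda(\theta,b+\cR_\theta R)+O(N)$. Expand $\Lambda(\theta,b)=\sum_{G\in\bL^*}\Lambda_G(\theta)e^{iG\cdot b}$. The mean of $e^{iG\cdot\cR_\theta R}$ over $R\in\bL\cap NB$ tends to $1$ if $G\in\cR_\theta\bL^*$, and to $0$ otherwise. Hence the limit \eqref{eq:dos} exists, and
\begin{equation}\label{eq:fourier}
\nu_{\theta,b}(f)=\frac1{|\Omega|}\sum_{G\in\bL^*\cap\cR_\theta\bL^*}\Lambda_G(\theta)e^{iG\cdot b},\qquad\bar\nu_\theta(f)=\frac{\Lambda_0(\theta)}{|\Omega|}.
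\end{equation}
Since $\Lambda$ is smooth, statement (1) follows. Using \eqref{eq:cov} once more, we also obtain, for $g=1$,
\begin{equation}\label{eq:cell}
\bar\nu_\theta(f)=\frac1{|\Omega|}\fint_\Omega\Tr\big(\1_{\Omega\times\R}f(H_{\theta,b})\1_{\Omega\times\R}\big)\,db .
\end{equation}
Both sides are Radon measures in $f$, so \eqref{eq:cell} extends to nonnegative Borel functions on $(-\infty,0)$.

Statement (2) follows from (1) once $\ell(\theta)$ is bounded below by a negative power of $|\theta-\theta_0|$. If $\theta_0$ is commensurate, then $j_0\cR_{\theta_0}\bL^*\subset\bL^*$ for some integer $j_0\ge1$. If $G\neq0$ and $\cR_\theta G$ both lie in $\bL^*$ and $0<|\theta-\theta_0|<\pi$, then $j_0(\cR_\theta-\cR_{\theta_0})G$ is a nonzero vector of $\bL^*$. Thus $\ell(\theta)\ge c/|\theta-\theta_0|$.

Next, there are $O(T^4)$ angles in $[0,2\pi)$ with $\ell(\theta)\le T$, so $\sum_{\theta\in[0,2\pi)}\ell(\theta)^{-5}<\infty$. By the Borel--Cantelli lemma, for almost every $\theta_0$ there is $c>0$ such that $|\theta-\theta_0|\ge c\,\ell(\theta)^{-5}$ for all $\theta$. This proves (2).

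Finally, the reflection in (3) conjugates $H_{\theta,b}$ to $H_{-\theta,b'}$, where $b'$ is the reflected vector. Averaging over $b$ proves (3). \qed

\section{Proof of Theorem~\ref{th:ids}}\label{sec:ids}

Replacing $V_+$ by $V_+(\cR_{\theta_0}x,z)$ and $\bL$ by $\bL\cap\cR_{-\theta_0}\bL$ preserves Assumption~\ref{ass} and the stacking average. So we may take $\theta_0=0$. The claims on $\Sigma_0$ are then Lemma~\ref{lem:sard}. Fix $E_1<E_2<0$. By \eqref{eq:fourier}, $N_{\theta,b}(E_2)$ is uniformly bounded. We may therefore assume that $|\theta|$, and hence $\epsilon=2|\sin(\theta/2)|>0$, is small.

\subsection{Reduction to the averaged DoS}

\begin{lemma}\label{lem:inter}
For $E\le E_1$, $\ \bar N_\theta(E-C\epsilon)\le N_{\theta,b}(E)\le\bar N_\theta(E+C\epsilon)$.
\end{lemma}

\begin{proof}
If $\theta$ is not commensurate, then $N_{\theta,b}=\bar N_\theta$ by \eqref{eq:fourier}. Let $\theta$ be commensurate. It suffices to prove $N_{\theta,b}(E)\le N_{\theta,b'}(E+C\epsilon)$ for all $b,b'$, and to average over $b$ or $b'$. By \eqref{eq:cov}, $N_{\theta,b'}$ is $M\bL$-periodic in $b'$. So we may assume that $b'=b+\cR_\theta X$ with $|X|\le C\epsilon$.

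Let the shear $S_X$ act on $L^2(\R^3)$. The computation \eqref{eq:htilde} shows that, as quadratic forms,
\[
S_X^{-1}H_{\theta,b'}S_X\le H_{\theta,b}+C\epsilon(1-\Delta)\le H_{\theta,b}+C'\epsilon(H_{\theta,b}-E_{\min}+1).
\]
All these operators, and $S_X$, commute with translations by $\bL\cap\cR_{-\theta}\bL$. The min-max principle in each Bloch fiber gives the claim.
\end{proof}

\subsection{A Bessel inequality}

On $\cK:=L^2(\R^2_y;L^2_\per)$, let $\hat Y=(\hat k,\hat X):=(D_y,My)$. This is the setting of Section~\ref{sec:weyl}, with $m=2$, $|\Theta|=2\epsilon$ and $\tau=(2\pi\epsilon)^2\Tr$. The formula $(\cW u)_a(x,z):=u(x-a;x,z)$ defines a unitary map from $\cK$ onto $L^2(\Omega_a;L^2(\R^3))$. The self-adjoint operator
\[
\cH:=\cW^{-1}\Big(\int_\Omega^\oplus H_{\theta,-Ma}\,da\Big)\cW
\]
acts as $\frac12(D_x+\hat k)^2+\frac12D_z^2+V_-(x,z)+V_+(x+\hat X,z)$.

Let $(Su)(y)=S_{My}u(y)$ and $\tilde\cH=S^{-1}\cH S$. The domain of $\tilde\cH$ contains $\cS(\R^2;H^2_\per)$, and $S^{-1}\hat kS=\hat k+\phi M^TD_x$. So on this space $\tilde\cH=\Op(\tilde h_M)$, where $\tilde h_M$ is \eqref{eq:htilde} with $D_x+k$ replaced by $(1+\phi M^T)D_x+k$. In particular,
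\begin{equation}\label{eq:hM}
\tilde h_M=\tilde h+O(\epsilon)\quad\text{in $S^2$, with values in }\cB(H^2_\per,L^2_\per).
\end{equation}

Choose finitely many real functions $\xi_i,\eta_j\in C_c^\infty(\R^2)$, with small supports meeting $\overline{\Omega^*}$ and $\overline\Omega$ respectively, such that
\[
\sum_i\sum_{G\in\bL^*}\xi_i(k+G)^2=1,\qquad\sum_j\sum_{R\in\bL}\eta_j(X+R)^2=1 .
\]

\begin{lemma}\label{lem:bessel}
For every bounded Borel $f\ge0$ supported in $(-\infty,E_2]$,
\[
\sum_{i,j}\big\|\xi_i(\hat k)\eta_j(\hat X)f(\tilde\cH)^{1/2}\big\|_2^2\le(1+C\epsilon)\,c_0\,\bar\nu_\theta(f).
\]
\end{lemma}

\begin{proof}
Conjugation by $S$ turns the operator on the left into $\xi_i(\hat k')T_j$, where $\hat k'=\hat k-\phi M^TD_x$ and $T_j=\eta_j(\hat X)f(\cH)^{1/2}$. For $G\in\bL^*$, let $e_G$ be the multiplication by $e^{iG\cdot(x-y)}$. Under $\cW$ it becomes $e^{iG\cdot a}$, so it commutes with $T_j$. Moreover $e_G^{-1}\hat k'e_G=\hat k'-(1+\phi M^T)G$. We have
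\[
\sum_{i,G}\xi_i\big(k-(1+\phi(z)M^T)G\big)^2\le1+C\epsilon\qquad\text{for all }k,z.
\]
Indeed, the left side is periodic in $k$, and for bounded $k$ only boundedly many $G$ contribute.

Let $(v_l)$ be an orthonormal basis of $L^2(\R^3)$, and let $u_l=\cW^{-1}(|\Omega|^{-1/2}\otimes v_l)$. The vectors $e_Gu_l$ form an orthonormal basis of $\cK$. Since $z$ and the components of $\hat k'$ commute,
\begin{align*}
\sum_{i,G,l}\|\xi_i(\hat k')T_je_Gu_l\|^2&\le(1+C\epsilon)\sum_l\|T_ju_l\|^2\\
&=(1+C\epsilon)\fint_\Omega\big\|\eta_j(M(x-a))f(H_{\theta,-Ma})^{1/2}\big\|_{\rm HS}^2\,da,
\end{align*}
where $\|\cdot\|_{\rm HS}$ is the unnormalized Hilbert--Schmidt norm. Split the $x$-plane into the cells $\Omega+R$, use \eqref{eq:cov}, and substitute $b=M(R-a)$. The last average becomes
\[
\frac1{|\Omega|\epsilon^2}\int_{\R^2}\big\|\1_{\Omega\times\R}\,\eta_j(Mx+b)f(H_{\theta,b})^{1/2}\big\|_{\rm HS}^2\,db .
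\]
By periodicity in $b$ and \eqref{eq:cell}, the sum over $j$ equals $|\Omega|\epsilon^{-2}\bar\nu_\theta(f)$. It remains to multiply by $(2\pi\epsilon)^2$.
\end{proof}

\subsection{Proof of \texorpdfstring{\eqref{eq:L1}}{the integral estimate}}

For $\alpha=(i,j)$, let $\chi_\alpha(Y)=\xi_i(k)\eta_j(X)$. If the supports are small enough, Lemma~\ref{lem:frame} provides a pair $(U_\alpha,p_\alpha)$ near each $\Supp\chi_\alpha$. Let $0\le\chi_\alpha'\le1$ be a cutoff supported where this pair is defined and equal to $1$ on $\Supp\chi_\alpha$. Set
\[
I_\alpha:=\eta_j(\hat X)\xi_i(\hat k)\Op(\chi'_\alpha U_\alpha),\qquad\mu_\alpha(f):=\tau\big(I_\alpha^*f(\tilde\cH)I_\alpha\big),\qquad\mu:=\frac1{c_0}\sum_\alpha\mu_\alpha .
\]
By (W1) and (W3), $\|\Op(\chi_\alpha'U_\alpha)\|^2\le1+C\epsilon$. Lemma~\ref{lem:bessel} therefore gives an inequality between measures:
\begin{equation}\label{eq:dom}
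0\le\mu\le(1+C_1\epsilon)\bar\nu_\theta\quad\text{on }(-\infty,E_2].
\end{equation}

By (W3), the symbol of $I_\alpha$ is $\chi_\alpha U_\alpha+O(\epsilon)$ in $\cS$, with values in $\cB(\C^n,H^2_\per)$. Let $P_\alpha$ be the quantization of a fixed admissible symbol that agrees with $p_\alpha$ on $\Supp\chi_\alpha$. By \eqref{eq:hM} and $\tilde hU_\alpha=U_\alpha p_\alpha$,
\begin{equation}\label{eq:intertw}
Q_\alpha:=\tilde\cH I_\alpha-I_\alpha P_\alpha=\Op\big(O_\cS(\epsilon)\big),\qquad I_\alpha^*I_\alpha=\Op\big(\chi_\alpha^2+O_\cS(\epsilon)\big).
\end{equation}
In particular $\|I_\alpha\|_2\le C$ and $\|Q_\alpha\|_2\le C\epsilon$. Choose the symbol of $P_\alpha$ in $S^0$. Lemma~\ref{lem:hs} gives $\mu_\alpha(f)=\tau(I_\alpha^*I_\alpha f(P_\alpha))+O(\epsilon\Lip(f))$. Proposition~\ref{prop:lip} then yields
\begin{equation}\label{eq:mulip}
\Big|\mu_\alpha(f)-\int\chi_\alpha^2\tr f(p_\alpha)\Big|\le C\epsilon\big(\Lip(f)+\|f\|_\infty\big).
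\end{equation}
If $f$ is supported in $(-\infty,E_2]$, these integrals add up to $c_0\bar\nu_0(f)$, by \eqref{eq:bloch}.

We now show that \eqref{eq:dom} is nearly an equality. Take $0\le\psi\in C_c^\infty((-\infty,E_2))$ with $\psi=1$ on $[E_{\min},E_1]$. By \eqref{eq:mulip} and Theorem~\ref{th:exp}, both $\mu(\psi)$ and $\bar\nu_\theta(\psi)$ equal $\bar\nu_0(\psi)+O(\epsilon)$. So the positive measure $(1+C_1\epsilon)\bar\nu_\theta-\mu$ has mass $O(\epsilon)$ on $(-\infty,E_1]$. In total variation,
\begin{equation}\label{eq:tv}
|\bar\nu_\theta-\mu|\big((-\infty,E_1]\big)\le C\epsilon .
\end{equation}
Together with \eqref{eq:mulip}, this gives
\begin{equation}\label{eq:nulip}
|\bar\nu_\theta(f)-\bar\nu_0(f)|\le C\epsilon\big(\Lip(f)+\|f\|_\infty\big)\qquad\text{if }\Supp f\subset(-\infty,E_1].
\end{equation}
Choose $f(\lambda)=\int_{[E_{\min},E_1]}\1_{\lambda\le E}\operatorname{sign}(\bar N_\theta-\bar N_0)(E)\,dE$. This proves \eqref{eq:L1} with $\bar N_\theta$ in place of $N_{\theta,b}$. Finally, by Lemma~\ref{lem:inter},
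\[
\int_{-\infty}^{E_1}|N_{\theta,b}-\bar N_\theta|\,dE\le\int_{-\infty}^{E_1}\big(\bar N_\theta(E+C\epsilon)-\bar N_\theta(E-C\epsilon)\big)\,dE\le2C\epsilon\,\bar N_\theta(E_2).
\]
This proves \eqref{eq:L1}.

\subsection{Proof of \texorpdfstring{\eqref{eq:pt}}{the pointwise estimate}}

It suffices to work near a regular energy $E_0<E_1$. We use the split frames \eqref{eq:split} in the construction above. By \eqref{eq:extend}, we may take the supports so small that $p_\alpha^0$ agrees on $\Supp\chi_\alpha$ with a monotone symbol. Then $I_\alpha=(I_\alpha^0,I_\alpha^1)$ and $\mu_\alpha=\mu_\alpha^0+\mu_\alpha^1$, and \eqref{eq:intertw} and \eqref{eq:mulip} hold for each block.

Let $\psi_0\in C_c^\infty((-\infty,E_1);[0,1])$ equal $1$ near $E_0$, with support so small that $\psi_0(p_\alpha^1)=0$ on each $\Supp\chi_\alpha$. For $E$ close to $E_0$, put $f_E=\psi_0\1_{(-\infty,E]}$. The function $\1_{(-\infty,E]}-f_E$ is Lipschitz and independent of $E$, so \eqref{eq:nulip} applies to it. By \eqref{eq:tv}, it remains to estimate $\mu(f_E)$. By \eqref{eq:mulip}, $0\le\mu_\alpha^1(f_E)\le\mu^1_\alpha(\psi_0)\le C\epsilon$.

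For the other block, let $P$ be the quantization of the monotone extension of $p^0_\alpha$. Put $I=I_\alpha^0$ and $Q=\tilde\cH I-IP$, and let $\pi_I,\pi_Q$ be the measures of Lemma~\ref{lem:hs}. Their second marginals are $\tau(I^*I\1_\bullet(P))$ and $\tau(Q^*Q\1_\bullet(P))$. The symbols of $I^*I$ and $\epsilon^{-2}Q^*Q$ are bounded in $\cS$. By Lemma~\ref{lem:mono}, these marginals have densities bounded by $C$ and $C\epsilon^2$ respectively.

If $E$ lies between $\lambda$ and $\lambda'$, then $|\lambda-\lambda'|\ge|\lambda'-E|$. Hence, for all $\lambda,\lambda'$,
\[
|f_E(\lambda)-f_E(\lambda')|\le C|\lambda-\lambda'|+\1_{|\lambda'-E|\le\epsilon}+\1_{|\lambda'-E|>\epsilon}\frac{(\lambda-\lambda')^2}{(\lambda'-E)^2}.
\]
We integrate against $\pi_I$ and use $(\lambda-\lambda')^2d\pi_I=d\pi_Q$ to get
\[
\big|\mu_\alpha^0(f_E)-\tau(I^*If_E(P))\big|\le C\|I\|_2\|Q\|_2+C\epsilon+C\epsilon^2\int_{|t|>\epsilon}\frac{dt}{t^2}\le C\epsilon .
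\]
By \eqref{eq:intertw} and Lemma~\ref{lem:mono}, $\tau(I^*If_E(P))=\int\chi_\alpha^2\tr f_E(p_\alpha^0)+O(\epsilon)$. Summing over $\alpha$ gives $|\bar N_\theta(E)-\bar N_0(E)|\le C\epsilon$, uniformly near $E_0$.

Lemma~\ref{lem:mono} also shows that $\bar\nu_0$ has a bounded density near $E_0$, so $\bar N_0$ is Lipschitz there. Lemma~\ref{lem:inter} then transfers the estimate to $N_{\theta,b}$. \qed

\section{Proof of Proposition~\ref{prop:opt}}\label{sec:opt}

\subsection{A moving Van Hove singularity}

Let $\bL^*$ be generated by $(1,0)$ and $(\frac12,\frac{\sqrt3}2)$, and let $G=(1,\sqrt3)$. Choose $u\in C_c^\infty(\R)$ such that $\frac12D_z^2+u$ has ground state energy $e_0<-1$ and no other spectrum below $e_0+1$. For $0<t\ll s\ll1$, set
\[
V_-=u(z)+s(1+\cos x_1),\qquad V_+=t(1+\cos(G\cdot x)).
\]
A translation in $x_2$ removes the dependence on $b$. The variables $x$ and $z$ separate. Below $e_0+1$, and up to a fixed shift of the energy which we ignore, $N_\theta=N_{\theta,b}$ is therefore the IDS of the planar operator
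\[
-\tfrac12\Delta+s\cos x_1+t\cos(G^\theta\cdot x),\qquad G^\theta:=\cR_{-\theta}G .
\]
This operator is periodic for all small $\theta$, with dual lattice $\Z(1,0)+\Z G^\theta$.

The first band $e(k_1)$ of the Mathieu operator $\frac12D_1^2+s\cos x_1$ is separated from the second by a gap. Its only critical points modulo $\Z$ are a minimum at $0$ and a nondegenerate maximum $e_*$ at $\frac12$, and $e_*\to\frac18$ as $s\to0$. For $t=0$, the Bloch spectrum up to slightly above $e_*$ is the single band $e(k_1)+\frac12k_2^2$. This band is simple at those energies, because there $|k_2|<0.6<G^\theta_2/2$. For small $t$ and $\theta$ it is perturbed smoothly into a band $\lambda_\theta(k)$. The only critical point with energy near $e_*$ is a nondegenerate saddle. By the symmetry $k\mapsto-k$, it stays at $k_*=(\frac12,0)$.

Let $E_*(\theta)=\lambda_\theta(k_*)$, and let $\varphi$ be the normalized periodic part of the Mathieu eigenfunction for $e_*$. Second-order perturbation theory gives $E_*(\theta)=e_*-\frac{t^2}4\beta_s(\theta)+O(t^3)$ in $C^1$, where
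\[
\beta_s(\theta)=\sum_\pm\Big\langle\varphi,\Big(\tfrac12(D_1+\tfrac12\pm G^\theta_1)^2+\tfrac12(G^\theta_2)^2+s\cos x_1-e_*\Big)^{-1}\varphi\Big\rangle .
\]
As $s\to0$, $\varphi$ tends to a combination of $1$ and $e^{-ix_1}$ with equal weights. So $\beta_s$ converges in $C^1$ to $4|G|^2/(|G|^4-(G_1^\theta)^2)$. Since $G_1^\theta=\cos\theta+\sqrt3\sin\theta$, this limit has a nonzero derivative at $0$. We can thus fix $s$, and then $t$, so that $E_*'(0)\ne0$.

For $E$ near $E_*(0)$, the curves $\{\lambda_\theta=E\}$ have bounded length. On them, $\partial_\theta\lambda_\theta=E_*'(\theta)+O(|\nabla\lambda_\theta|)$. Hence, for $E\ne E_*(\theta)$,
\[
(2\pi)^2\partial_\theta N_\theta(E)=-\int_{\{\lambda_\theta=E\}}\frac{\partial_\theta\lambda_\theta}{|\nabla\lambda_\theta|}=-E_*'(\theta)\int_{\{\lambda_\theta=E\}}\frac1{|\nabla\lambda_\theta|}+O(1).
\]
By the Morse lemma, the last integral is at least $c\log(1/|E-E_*(\theta)|)$. So $\partial_\theta N_\theta(E)|_{\theta=0}\ne0$ for $E\ne E_*(0)$ close to $E_*(0)$. Integrating in $\theta$ at $E=E_*(0)$ gives the logarithmic lower bound. This proves (1).

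\subsection{Potentials with the symmetries of graphene}

Let $G_1,G_2,G_3$ be shortest nonzero vectors of $\bL^*$ with zero sum. In \eqref{eq:CM}, take $V_{{\rm int},d}=0$ and
\[
V_{\rm MG}(x,z)=-e^{-z^2}\Big(4+\sum_{j=1}^3\cos(G_j\cdot x)\Big)<0 .
\]
First let $d=0$. Then $e:=\inf\sigma(H_{0,0})<0$, and $H_{\theta,b}$ is the mean of $H_{0,0}$ and of its image under a rigid motion. In particular $H_{\theta,b}\ge e$.

Fix a commensurate $\theta_1\notin\frac\pi3\Z$. If $\inf\sigma(H_{\theta_1,b})=e$, the positive periodic ground state of $H_{\theta_1,b}$ minimizes both quadratic forms, so it is an eigenfunction of both operators. This forces $V_{\rm MG}(\cR_{\theta_1}x+b,z)=V_{\rm MG}(x,z)$, which is false. By compactness,
\[
\min_b\inf\sigma(H_{\theta_1,b})>\inf\sigma(H_{0,0}),
\]
and this inequality persists for small $d>0$.

For such $d$, there is $f\in C_c^\infty((-\infty,0))$ with $\bar\nu_{\theta_1}(f)=0<\bar\nu_0(f)$. By Theorem~\ref{th:exp}, $\partial_\theta\bar\nu_\theta(f)\ne0$ on an open interval, which contains a commensurate angle $\theta_0$. Since
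\[
\nu_{\theta,b}(f)-\bar\nu_{\theta_0}(f)=-\int f'(E)\big(N_{\theta,b}(E)-\bar N_{\theta_0}(E)\big)\,dE,
\]
expansion \eqref{eq:exp} with $n=2$ proves (2). \qed

\end{document}
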